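\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\ax}[1]{\textup{\textbf{[#1]}}}

\title{Linearizing Combinators via a Mixed Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
In 2020, Cockett and Lemay proved that the differential combinators on a Cartesian left additive category correspond bijectively to its systems of linearizing combinators. Their proof passes through the theory of linear maps, the differential structure of simple slices, and a long reformulation of the symmetry axiom.

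In this paper, we give a short proof which starts from the axioms and needs none of these. It rests on one identity, a chain rule in which both combinators appear. The two constructions are recovered from this identity by evaluating it on two affine families, and a two-term formula for the second derivative then accounts for the second-order axioms. The argument also shows that the first-order axioms correspond on their own, and that the two second-order axioms correspond separately. The same method gives a short proof of the Cartesian closed version of the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

A Cartesian differential category, in the sense of Blute, Cockett, and Seely \cite{BCS}, assigns to each map $f: A \to B$ a derivative $\D[f]: A \times A \to B$, subject to seven axioms taken from multivariable calculus. When Bauer, Johnson, Osborne, Riehl, and Tebbe \cite{BJORT} found such a structure in the abelian functor calculus, they obtained the derivative from a more primitive operation, linearization. Cockett and Lemay \cite{CL} axiomatized that operation as a \textbf{system of linearizing combinators}, which assigns to each $f: C \times A \to B$ its linearization $\Lin^C[f]: C \times A \to B$ in the second variable. Their main result \cite[Theorem 5.14]{CL} is that the formulas
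\[ \Lin^C[f](c,a) = \D[f]\big((c,0),(0,a)\big) \qquad\qquad \D[f](x,a) = \Lin^A\big[(x,u) \mapsto f(x+u)\big](x,a) \]
define a bijection between differential combinators and systems of linearizing combinators.

The proof in \cite{CL}, which is the only earlier one known to us, has several layers. It develops the properties of linear maps for each kind of combinator. It imports from \cite{BCS} the theorem that the simple slices of a Cartesian differential category are again Cartesian differential categories. It then replaces the symmetry axiom \ax{L.7} by a four-variable version \ax{L.7.a}. The equivalence of the two \cite[Proposition 5.4]{CL} takes several pages, and the verification of \ax{L.7.a} relies on an identity between maps into a sixteen-fold product, which is left to the reader.

To see how all this can be avoided, think of a smooth function $t$ of a variable $u$ as a family of points. Write $t|_0$ for its value at $u=0$, and $\Lin_u[t](a)$ for its derivative there in the direction $a$. If we move the family along a smooth function $g$, then
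\[ \Lin_u[g(t)](a) = \D[g]\big(t|_0,\ \Lin_u[t](a)\big). \]
We call this the \textbf{mixed chain rule}. In the abstract setting it is an instance of the chain rule axiom, whichever of the two combinators we start from. For $t = x+u$ it expresses $\D$ through $\Lin$, and for $t = (c,u)$ it expresses $\Lin$ through $\D$, so the two constructions are mutually inverse. Applied with $g = \D[f]$, it gives
\[ \D[\D[f]]\big((x,y),(z,w)\big) = \Lin_u\big[\Lin_v[f(x+u+v)](y)\big](z) + \Lin_u\big[\Lin_v[f(x+v)](u)\big](w). \]
The axiom \ax{L.7} is a statement about the first summand and \ax{L.6} is a statement about the second. This is why \ax{L.7.a} is never needed.

The two theorems proved here, their definitions, and the constructions are due to Cockett and Lemay, who took the construction of $\D$ from \cite{BJORT}. Nor is the notation new. Generalized elements are used in the same way by Garner and Lemay \cite[Section 2]{GL}, and our bound variables are modelled on the term logic of \cite[Section 4]{BCS}. As we recall it, the journal version of \cite{CL} also writes linearization with a bound variable. Splitting a second derivative into two summands is the usual way to compare the customary forms of \ax{CD.6} and \ax{CD.7} (see \cite[Proposition 4.2]{CC}), and the calculation in \cite[Proposition 5.4]{CL} ends in a decomposition of a similar shape. Our contribution is to organize the whole proof around the mixed chain rule, together with the axiom-by-axiom refinement which results. No theorem from these papers is used in our proofs.

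\medskip
\noindent\textbf{Outline:} Section \ref{sec:cdc} recalls differential combinators (Definition \ref{def:D}). Section \ref{sec:sys} recalls systems of linearizing combinators (Definition \ref{def:L}) and rewrites their axioms with a bound variable. Section \ref{sec:main} proves the main theorem (Theorem \ref{thm:main}): Propositions \ref{prop:DL} and \ref{prop:LD} treat the first-order axioms, and Proposition \ref{prop:second} treats the other two. Section \ref{sec:closed}, on which nothing earlier depends, proves the closed version \cite[Theorem 6.12]{CL} (Theorem \ref{thm:closed}). Section \ref{sec:end} contains some closing comments.

\medskip
\noindent\textbf{Conventions:} Composites are written diagrammatically, so $fg$ is $f$ followed by $g$, and every identity map is written $1$. Numbered references to \cite{CL} are to the arXiv version of October 2020.

\section{Cartesian Differential Categories}\label{sec:cdc}

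In this section, we recall the differential side of the correspondence and introduce the notation of elements.

\begin{definition}
A \textbf{Cartesian left additive category} \cite{BCS,CL} is a category $\X$ with finite products whose hom-sets are commutative monoids, such that $f(g+h) = fg+fh$ and $f0=0$, and such that the projections $\pi_0, \pi_1$ are additive. Here a map $k$ is \textbf{additive} if $(g+h)k = gk+hk$ and $0k=0$.
\end{definition}

Fix such a category $\X$ for the rest of the paper. An \textbf{element} of $A$ at \textbf{stage} $Z$ is a map $x: Z \to A$. We write $f(x)$ for $xf$, $(x,y)$ for $\langle x,y \rangle$, and $(x,y,z)$ for $(x,(y,z))$. Sums of maps are then evaluated pointwise, and sums and zeros in a product are computed componentwise. Maps which agree on all elements at all stages are equal, as one sees by taking $x=1$. We will use the two maps given by
\[ \oplus(x,y) = x+y \qquad\qquad \ell(x,y) = \big((x,0),(0,y)\big). \]

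\begin{definition}\label{def:D}
A \textbf{differential combinator} \cite{BCS}, \cite[Definition 2.4]{CL} on $\X$ is a collection of operators $\D: \X(A,B) \to \X(A \times A, B)$ such that, for all elements $x,y,z,w$:
\begin{enumerate}[{\bf [CD.1]}]
\item $\D[f+g] = \D[f]+\D[g]$ and $\D[0]=0$;
\item $\D[f](x,y+z) = \D[f](x,y)+\D[f](x,z)$ and $\D[f](x,0)=0$;
\item $\D[1](x,y) = y$ and $\D[\pi_i](x,y) = \pi_i(y)$;
\item $\D[\langle f,g \rangle] = \langle \D[f],\D[g] \rangle$;
\item $\D[fg](x,y) = \D[g]\big(f(x),\D[f](x,y)\big)$;
\item $\D^2[f]\big((x,0),(0,w)\big) = \D[f](x,w)$;
\item $\D^2[f]\big((x,y),(z,w)\big) = \D^2[f]\big((x,z),(y,w)\big)$.
\end{enumerate}
Here $\D^2[f] := \D[\D[f]]$. With such a combinator, $\X$ is a \textbf{Cartesian differential category}. Operators satisfying \ax{CD.1}--\ax{CD.5} will be called a \textbf{first-order differential combinator}.
\end{definition}

\section{Systems of Linearizing Combinators}\label{sec:sys}

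In this section, we state the axioms of Cockett and Lemay and translate them into the form in which they will be used.

\begin{definition}\label{def:L}
A \textbf{system of linearizing combinators} \cite[Definition 5.1]{CL} on $\X$ is a collection of operators $\Lin^C: \X(C \times A,B) \to \X(C \times A,B)$ such that:
\begin{enumerate}[{\bf [L.1]}]
\item $\Lin^C[f+g] = \Lin^C[f]+\Lin^C[g]$ and $\Lin^C[0]=0$;
\item $\Lin^C[f](c,a+b) = \Lin^C[f](c,a)+\Lin^C[f](c,b)$ and $\Lin^C[f](c,0)=0$;
\item $\Lin^C[\pi_1]=\pi_1$ and $\Lin^C[\pi_1\pi_i]=\pi_1\pi_i$;
\item $\Lin^C[\langle f,g \rangle] = \langle \Lin^C[f],\Lin^C[g] \rangle$;
\item $\Lin^C[\langle \pi_0,f \rangle g] = \langle \pi_0,\Lin^C[f] \rangle\, \Lin^C\big[\langle \pi_0, \pi_1+\langle \pi_0,0 \rangle f \rangle g\big]$;
\item $\Lin^C[\Lin^C[f]] = \Lin^C[f]$;
\item $\Lin^C_0[\Lin^C_1[f]] = \Lin^C_1[\Lin^C_0[f]]$ for $f: C \times (A \times B) \to E$, where
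\[ \Lin^C_0[f] := \beta\, \Lin^{C \times B}[\beta^{-1}f] \qquad\qquad \Lin^C_1[f] := \alpha\, \Lin^{C \times A}[\alpha^{-1}f] \]
for the isomorphisms $\alpha(c,a,b) = ((c,a),b)$ and $\beta(c,a,b) = ((c,b),a)$;
\item $(h \times 1)\Lin^C[f] = \Lin^{C'}[(h \times 1)f]$ for every $h: C' \to C$.
\end{enumerate}
Operators satisfying \ax{L.1}--\ax{L.5} and \ax{L.8} will be called a \textbf{first-order system}.
\end{definition}

A \textbf{family} at stage $Z$ is a map $t: Z \times A \to B$. We write it as an expression in a variable $u$, which names the projection $\pi_1$. An element $x$ at stage $Z$ is identified with the \textbf{constant} family $\pi_0 x$. For example, $x+u$ is the map $\pi_0 x+\pi_1$, and $f(c,u)$ is the map $(c \times 1)f$. Given any operators $\Lin^C$ and an element $a: Z \to A$, we define two elements of $B$ at stage $Z$:
\[ t|_0 := \langle 1,0 \rangle t \qquad\qquad \Lin_u[t](a) := \langle 1,a \rangle \Lin^Z[t]. \]
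In a nested expression such as $\Lin_u[\Lin_v[\,\cdots](b)](a)$, the inner linearization is formed at stage $Z \times A$, where $u$ is an ordinary element.

\begin{lemma}\label{lem:dictionary}
For any operators $\Lin^C$, the axiom \ax{L.8} is equivalent to
\begin{equation}\label{S}
\Lin^C[f](c,a) = \Lin_u[f(c,u)](a). \tag{L.8$'$}
\end{equation}
When it holds, \ax{L.5}, \ax{L.6}, and \ax{L.7} are respectively equivalent to the following identities, for all maps $f,g$, families $t$, and elements $a,b,c$ of the appropriate types:
\begin{align}
\Lin_u[g(c,t)](a) &= \Lin_v[g(c,t|_0+v)]\big(\Lin_u[t](a)\big), \tag{L.5$'$}\label{L5}\\
\Lin_u\big[\Lin_v[f(c,v)](u)\big](a) &= \Lin_v[f(c,v)](a), \tag{L.6$'$}\label{L6}\\
\Lin_u\big[\Lin_v[f(c,u,v)](b)\big](a) &= \Lin_v\big[\Lin_u[f(c,u,v)](a)\big](b). \tag{L.7$'$}\label{L7}
\end{align}
\end{lemma}
\begin{proof}
The two sides of \eqref{S} are $\langle 1,a \rangle (c \times 1)\Lin^C[f]$ and $\langle 1,a \rangle \Lin^Z[(c \times 1)f]$, so it follows from \ax{L.8}. Conversely, by \eqref{S} both sides of \ax{L.8} send $(c,a)$ to $\Lin_u[f(h(c),u)](a)$.

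For the other three axioms, evaluate on elements and rewrite each linearization by \eqref{S}. Then \ax{L.6} becomes \eqref{L6}. Since $\Lin^C_0[f](c,a,b) = \Lin_u[f(c,u,b)](a)$ and $\Lin^C_1[f](c,a,b) = \Lin_v[f(c,a,v)](b)$, the axiom \ax{L.7} becomes \eqref{L7}. Finally, \ax{L.5} becomes \eqref{L5} for $t = f(c,u)$. This covers every $t$, since we may replace $C, c, f, g$ by $Z, 1, t, (c \times 1)g$.
\end{proof}

By \eqref{S}, we have $h\,\Lin_u[t](a) = \Lin_u[(h \times 1)t](ha)$ for every $h: Z' \to Z$. So once \ax{L.8} is known, substitution passes through the binder and there is no need to record the stage.

The axioms \ax{L.1}--\ax{L.4} say that $\Lin_u[t](a)$ is additive in $t$, is additive in $a$, commutes with pairing, and takes the values $a$ and $\pi_i(a)$ on the families $u$ and $\pi_i(u)$. Suppose also that
\begin{equation}\label{K}
\Lin_u[x](a) = 0 \quad \text{for every constant family } x.
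\end{equation}
Then we obtain the \textbf{affine rule}: if $t$ is built from $u$ and constants by sums and pairs, then $\Lin_u[t](a)$ is obtained by replacing $u$ with $a$ and each constant with $0$. For instance, $\Lin_u[x+u](a) = a$ and $\Lin_u[(c,u)](a) = (0,a)$.

\section{The Mixed Chain Rule}\label{sec:main}

In this section, we prove the main theorem. The two constructions of \cite{CL} are
\[ \Lin^C_\D[f] := \ell\, \D[f] \qquad\qquad \D_\Lin[f] := \Lin^A[\oplus f] \]
for $f: C \times A \to B$ and $f: A \to B$ respectively. In each case the first step will be to observe the \textbf{mixed chain rule}
\begin{equation}\label{star}
\Lin_u[g(t)](a) = \D[g]\big(t|_0,\ \Lin_u[t](a)\big) \tag{$\star$}
\end{equation}
for every map $g$ and family $t$. Whenever \eqref{star} and the affine rule hold, the choices $t = x+u$ and $t=(c,u)$ give
\begin{align}
\Lin_u[f(x+u)](a) &= \D[f](x,a), \label{R1}\\
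\Lin_u[f(c,u)](a) &= \D[f]\big((c,0),(0,a)\big). \label{R2}
\end{align}

\begin{proposition}\label{prop:DL}
If $\D$ is a first-order differential combinator, then $\Lin := \Lin_\D$ is a first-order system, \eqref{K} and \eqref{star} hold, and $\D_\Lin = \D$.
\end{proposition}
\begin{proof}
By definition, $\Lin^C[f](c,a) = \D[f]((c,0),(0,a))$. In particular $\Lin_u[t](a) = \D[t]((1,0),(0,a))$, so \eqref{star} is \ax{CD.5} for the composite $tg$.

\smallskip\noindent
\ax{L.1}, \ax{L.2}, \ax{L.4}: These are \ax{CD.1}, \ax{CD.2}, \ax{CD.4} at arguments of the form $((c,0),(0,a))$.

\smallskip\noindent
\ax{L.3} and \eqref{K}: By \ax{CD.5} and \ax{CD.3},
\[ \Lin^C[\pi_1 k](c,a) = \D[k](0,a) \qquad\qquad \Lin^C[\pi_0 k](c,a) = \D[k](c,0). \]
The first equation gives \ax{L.3} by \ax{CD.3}, and the second gives \eqref{K} by \ax{CD.2}. Hence the affine rule, \eqref{R1}, and \eqref{R2} hold.

\smallskip\noindent
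\ax{L.8}: By the definition of $\Lin$, equation \eqref{R2} is \eqref{S}.

\smallskip\noindent
\ax{L.5}: By \eqref{star}, applied to the families $(c,t)$ and $(c,t|_0+v)$, both sides of \eqref{L5} are equal to $\D[g]\big((c,t|_0),(0,\Lin_u[t](a))\big)$.

\smallskip\noindent
Lastly, $\D_\Lin[f](x,a) = \Lin_u[f(x+u)](a) = \D[f](x,a)$ by \eqref{S} and \eqref{R1}.
\end{proof}

\begin{proposition}\label{prop:LD}
If $\Lin$ is a first-order system, then $\D := \D_\Lin$ is a first-order differential combinator, \eqref{K} and \eqref{star} hold, and $\Lin_\D = \Lin$.
\end{proposition}
\begin{proof}
By \eqref{S}, $\D[f](x,a) = \Lin_u[f(x+u)](a)$. So \eqref{star} is \eqref{L5} for the map $\pi_1 g$. For \eqref{K}, take $g=\pi_0$, $c=x$, and $t=0$ in \eqref{L5}, and use \ax{L.1} and \ax{L.2}:
\[ \Lin_u[x](a) = \Lin_v[x]\big(\Lin_u[0](a)\big) = \Lin_v[x](0) = 0. \]
Hence the affine rule and \eqref{R2} hold. By \eqref{S}, equation \eqref{R2} says that $\Lin = \Lin_\D$.

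\smallskip\noindent
\ax{CD.1}, \ax{CD.2}, \ax{CD.4}: These are \ax{L.1}, \ax{L.2}, \ax{L.4} for maps of the form $\oplus f$.

\smallskip\noindent
\ax{CD.3}: We have $\Lin_u[x+u](a) = a$ and $\Lin_u[\pi_i(x)+\pi_i(u)](a) = \pi_i(a)$ by \ax{L.1}, \eqref{K}, and \ax{L.3}.

\smallskip\noindent
\ax{CD.5}: This is \eqref{star} for the family $t=f(x+u)$.
\end{proof}

We have now matched first-order differential combinators bijectively with first-order systems. It remains to compare the second-order axioms.

\begin{proposition}\label{prop:second}
For a first-order differential combinator $\D$ and the corresponding system $\Lin$:
\begin{enumerate}[{\em (i)}]
\item \ax{CD.6} holds if and only if \ax{L.6} holds;
\item \ax{CD.7} holds if and only if \ax{L.7} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
We first compute iterated linearizations in terms of $\D^2$, applying \eqref{star} and the affine rule from the inside out. With $p=(c,0)$ and $q=(0,a)$, the left side of \eqref{L6} is
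\[ \Lin_u\big[\D[f](p,(0,u))\big](a) = \D^2[f]\big((p,0),(0,q)\big), \]
while its right side is $\D[f](p,q)$. So \ax{CD.6} implies \ax{L.6}. With $p=(c,0,0)$, $q=(0,a,0)$, and $r=(0,0,b)$, the two sides of \eqref{L7} are
\begin{align*}
\Lin_u\big[\D[f]((c,u,0),r)\big](a) &= \D^2[f]\big((p,r),(q,0)\big),\\
\Lin_v\big[\D[f]((c,0,v),q)\big](b) &= \D^2[f]\big((p,q),(r,0)\big).
\end{align*}
So \ax{CD.7} implies \ax{L.7}.

For the converses, we compute $\D^2$ in terms of iterated linearizations:
\begin{align*}
&\D^2[f]\big((x,y),(z,w)\big)\\
&\quad= \D^2[f]\big((x,y),(z,0)\big) + \D^2[f]\big((x,y),(0,w)\big) \tag*{\ax{CD.2}}\\
&\quad= \Lin_u\big[\D[f](x+u,y)\big](z) + \Lin_u\big[\D[f](x,y+u)\big](w) \tag*{\eqref{star} + affine rule}\\
&\quad= \Lin_u\big[\D[f](x+u,y)\big](z) + \Lin_u\big[\D[f](x,u)\big](w) \tag*{\ax{CD.2} + \ax{L.1} + \eqref{K}}\\
&\quad= \Lin_u\big[\Lin_v[f(x+u+v)](y)\big](z) + \Lin_u\big[\Lin_v[f(x+v)](u)\big](w). \tag*{\eqref{R1}}
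\end{align*}
If \ax{L.6} holds, the second summand is $\Lin_v[f(x+v)](w) = \D[f](x,w)$. The first vanishes at $z=0$ by \ax{L.2}, so \ax{CD.6} follows. If \ax{L.7} holds, the first summand is symmetric in $y$ and $z$, because $f(x+u+v)$ is symmetric in $u$ and $v$. The second involves neither $y$ nor $z$, so \ax{CD.7} follows.
\end{proof}

Putting the three propositions together gives the theorem of Cockett and Lemay.

\begin{theorem}\label{thm:main}
On any Cartesian left additive category, $\D \mapsto \Lin_\D$ and $\Lin \mapsto \D_\Lin$ are mutually inverse bijections between:
\begin{enumerate}[{\em (i)}]
\item differential combinators;
\item systems of linearizing combinators.
\end{enumerate}
Thus a Cartesian differential category is the same thing as a Cartesian left additive category with a system of linearizing combinators.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:DL} and \ref{prop:LD}, the constructions are mutually inverse on first-order structures. By Proposition \ref{prop:second}, they restrict to the structures which satisfy the two remaining axioms.
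\end{proof}

\begin{example}
For smooth functions between Euclidean spaces, $\Lin_u[t](a)$ is the derivative of $s \mapsto t(sa)$ at $s=0$. If $f: \mathbb{R} \to \mathbb{R}$, the two summands in the proof of Proposition \ref{prop:second} are $f''(x)yz$ and $f'(x)w$.
\end{example}

\section{The Closed Setting}\label{sec:closed}

In this section, we prove the second theorem of \cite{CL}, which says that in the presence of exponentials a linearization without context suffices. We assume that $\X$ is a \textbf{Cartesian closed left additive category}. This means that it is Cartesian closed and that currying, $\lambda: \X(C \times A,B) \to \X(A,[C,B])$, preserves sums and zero.

Write $\varphi \cdot c := \epsilon(c,\varphi)$, where $\epsilon: C \times [C,B] \to B$ is evaluation. Then $\varphi \cdot c$ is additive in $\varphi$, and $\lambda(f)(a) \cdot c = f(c,a)$. The maps $\eta: B \to [C,B]$ and $\mu: [C,[C,B]] \to [C,B]$, and the map $[h,k]$ induced by maps $h$ and $k$, are determined by
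\[ \eta(b) \cdot c = b \qquad \mu(\Phi) \cdot c = (\Phi \cdot c) \cdot c \qquad [h,k](\varphi) \cdot c = k(\varphi \cdot h(c)). \]

A \textbf{linearizing combinator} \cite[Definition 3.1]{CL} is a collection of operators $\Lin: \X(A,B) \to \X(A,B)$ which satisfies \ax{L.1}--\ax{L.6} with the context deleted. Explicitly, $\Lin$ preserves sums, zeros, and pairings, it fixes identities and projections, each $\Lin[f]$ is additive, and
\[ \Lin[fg] = \Lin[f]\,\Lin[(1+0f)g] \qquad\qquad \Lin[\Lin[f]] = \Lin[f]. \]
The \textbf{total part} of a first-order system is $\Lin[f] := \langle 0,1 \rangle \Lin^\top[\pi_1 f]$, where $\top$ is terminal. By \eqref{S}, $\Lin[f](a) = \Lin_u[f(u)](a)$. For a system of linearizing combinators the total part is a linearizing combinator, since the required equations are the rules of Section \ref{sec:sys} for maps which do not depend on $c$.

\begin{definition}[{\cite[Section 6]{CL}}]
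A differential combinator is \textbf{closed} if it satisfies \ax{CD.$\lambda$}, and a system of linearizing combinators is \textbf{closed} if it satisfies \ax{L.$\lambda$}:
\begin{description}
\item[\ax{CD.$\lambda$}] $\D[\lambda(f)](x,a) \cdot c = \D[f]((c,x),(0,a))$;
\item[\ax{L.$\lambda$}] $\Lin[\lambda(f)] = \lambda(\Lin^C[f])$, where $\Lin$ is the total part.
\end{description}
A linearizing combinator $\Lin$ is \textbf{exponentiable} if:
\begin{description}
\item[\ax{EL.1}] $\Lin[\eta]=\eta$ and $\Lin[\mu]=\mu$;
\item[\ax{EL.2}] $\Lin\big[[h,k]\big] = [h,\Lin[k]]$;
\item[\ax{EL.3}] $\Lin_0[\Lin_1[f]] = \Lin_1[\Lin_0[f]]$ for $f: A \times B \to E$, where $\Lin_1[f] := \lambda^{-1}(\Lin[\lambda(f)])$, $\Lin_0[f] := \tau \Lin_1[\tau f]$, and $\tau := \langle \pi_1,\pi_0 \rangle$.
\end{description}
\end{definition}

There are also evaluation forms of the closure axioms, namely \ax{CD.ev}: $\ell\,\D[\epsilon]=\epsilon$ and \ax{L.ev}: $\Lin^C[\epsilon]=\epsilon$. Their equivalence with the curried forms is known from \cite[Lemma 4.10]{CG} and \cite[Lemma 6.7]{CL}, and is proved again in the next lemma.

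\begin{lemma}\label{lem:ev}
For a first-order system and the corresponding $\D$, each of \ax{CD.$\lambda$}, \ax{CD.ev}, \ax{L.$\lambda$}, \ax{L.ev} is equivalent to
\begin{equation}\label{E}
\Lin_u[t \cdot c](a) = \Lin_u[t](a) \cdot c
\end{equation}
for all families $t$ and elements $a,c$. When these hold, \ax{EL.3} for the total part is equivalent to \ax{L.7}.
\end{lemma}
\begin{proof}
The axioms \ax{CD.ev} and \ax{L.ev} are the same equation. Assume it, and put $b = \Lin_u[t](a)$. By \eqref{L5} for $g=\epsilon$, followed by \ax{L.1}, \eqref{K}, and \eqref{S},
\[ \Lin_u[t \cdot c](a) = \Lin_v[t|_0 \cdot c + v \cdot c](b) = \Lin^C[\epsilon](c,b) = b \cdot c, \]
which is \eqref{E}. Taking $t = \lambda(f)(u)$ in \eqref{E} gives \ax{L.$\lambda$}. Taking $t = \lambda(f)(x+u)$ and applying \eqref{star} gives \ax{CD.$\lambda$}. Since $\lambda(\epsilon)=1$, either of these returns the evaluation form on setting $f=\epsilon$ (and $x=0$).

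Now suppose these conditions hold. By \ax{L.$\lambda$} and \eqref{S}, we have $\Lin_1[f](a,b) = \Lin_v[f(a,v)](b)$ and $\Lin_0[f](a,b) = \Lin_u[f(u,b)](a)$. So \ax{EL.3} is the case of \eqref{L7} in which $f$ does not depend on $c$. The general case follows from this one: write $f(c,u,v) = \lambda(f)(u,v) \cdot c$, and use \eqref{E} to move $c$ outside both linearizations.
\end{proof}

\begin{proposition}\label{prop:total}
The total part of a closed system of linearizing combinators is exponentiable.
\end{proposition}
\begin{proof}
Lemma \ref{lem:ev} gives \ax{EL.3} and \eqref{E}. We obtain \ax{EL.1} and \ax{EL.2} from \eqref{E}, using also \eqref{star} and \eqref{R1} in the last line:
\begin{align*}
\Lin[\eta](b) \cdot c &= \Lin_u[u](b) = b,\\
\Lin[\mu](\Phi) \cdot c &= \Lin_u[(u \cdot c) \cdot c](\Phi) = (\Phi \cdot c) \cdot c,\\
\Lin\big[[h,k]\big](\varphi) \cdot c &= \Lin_u[k(u \cdot h(c))](\varphi) = \D[k](0,\varphi \cdot h(c)) = \Lin[k](\varphi \cdot h(c)). \qedhere
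\end{align*}
\end{proof}

For the converse we follow \cite{CL} in regarding maps in context as Kleisli maps for the monad $[C,-]$.

\begin{proposition}\label{prop:curry}
If $\Lin$ is an exponentiable linearizing combinator, then $\Lin^C[f] := \lambda^{-1}(\Lin[\lambda(f)])$ is a closed system of linearizing combinators whose total part is $\Lin$.
\end{proposition}
\begin{proof}
For every map $g$ we have $\Lin[0g] = \Lin[0]\,\Lin[g] = 0$. If $\Lin[k]=k$, then $k$ is additive, and so
\begin{equation}\label{post}
\Lin[fk] = \Lin[f]\,\Lin[k+0fk] = \Lin[f]\,k.
\end{equation}
By \ax{EL.1} and \ax{EL.2}, this applies when $k$ is $\eta$, $\mu$, $[h,1]$, or $[1,\pi_i]$.

\smallskip\noindent
\ax{L.1}, \ax{L.2}, \ax{L.6}: These are inherited from $\Lin$, because $\lambda$ is an additive bijection and $\Lin^C[f](c,a) = \Lin[\lambda(f)](a) \cdot c$.

\smallskip\noindent
\ax{L.3}, \ax{L.4}, \ax{L.8}: Apply $\Lin$ and \eqref{post} to the identities
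\[ \lambda(\pi_1 f) = f\eta \qquad \lambda(f\pi_i) = \lambda(f)[1,\pi_i] \qquad \lambda((h \times 1)f) = \lambda(f)[h,1]. \]
The first gives $\Lin^C[\pi_1 f] = \pi_1\Lin[f]$. This proves \ax{L.3} and shows that the total part is $\Lin$, so \ax{L.$\lambda$} holds by construction. The second gives $\Lin^C[f\pi_i] = \Lin^C[f]\pi_i$, which proves \ax{L.4}. The third gives \ax{L.8}.

\smallskip\noindent
\ax{L.5}: For $g: C \times B \to E$, put $g^\sharp := [1,\lambda(g)]\mu$, so that $g^\sharp(\varphi) \cdot c = g(c,\varphi \cdot c)$. By \eqref{post} and \ax{EL.2}, $\Lin[g^\sharp] = \Lin^C[g]^\sharp$. Let $g'(c,b) := g(c,b+f(c,0))$. Evaluating at $c$ shows that $\lambda(\langle \pi_0,f \rangle g) = \lambda(f)g^\sharp$ and $(1+0\lambda(f))g^\sharp = (g')^\sharp$. Therefore
\[ \Lin\big[\lambda(\langle \pi_0,f \rangle g)\big] = \Lin[\lambda(f)]\,\Lin[(g')^\sharp] = \lambda(\Lin^C[f])\,\Lin^C[g']^\sharp = \lambda\big(\langle \pi_0,\Lin^C[f] \rangle \Lin^C[g']\big), \]
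and uncurrying gives \ax{L.5}.

\smallskip\noindent
\ax{L.7}: We now have a first-order system satisfying \ax{L.$\lambda$} and \ax{EL.3}, so Lemma \ref{lem:ev} applies.
\end{proof}

\begin{theorem}\label{thm:closed}
On any Cartesian closed left additive category, there are bijections between:
\begin{enumerate}[{\em (i)}]
\item differential combinators satisfying \ax{CD.$\lambda$}, or equivalently \ax{CD.ev};
\item closed systems of linearizing combinators;
\item exponentiable linearizing combinators.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:ev}, the bijection of Theorem \ref{thm:main} restricts to one between (i) and (ii). Taking the total part maps (ii) to (iii) by Proposition \ref{prop:total}. This map is injective by \ax{L.$\lambda$} and surjective by Proposition \ref{prop:curry}.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Section \ref{sec:main} proves somewhat more than Theorem \ref{thm:main} states. The bijection already exists between operators satisfying \ax{CD.1}--\ax{CD.5} and operators satisfying \ax{L.1}--\ax{L.5} and \ax{L.8}. One may then impose the sixth axiom on both sides, or the seventh, independently of the other. The argument in \cite{CL} does not separate the axioms in this way: for example, it uses \ax{CD.7} to derive \ax{L.6}, and \ax{L.6} to derive \ax{L.7.a}.

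The proof also shows where the context is needed. The mixed chain rule determines $\D[f](x,a)$ only because $(x,a)$ is the base point and linearization of the family $x+u$, and that family carries $x$ as a parameter. This agrees with \cite[Example 5.15]{CL}, where $\mathcal{C}^1$ functions admit a total linearization which does not extend to a system.

\end{document}
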